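\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\def\P{{\cal P}}
\newcommand{\X}{{\cal X}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bp}{\bar \pi_n}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\ident}{{\bf 1}}

\title{Condensation and symmetry breaking in an evolution model with uncountably many alleles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary population of an evolution model of size $n$ with Dirichlet process breeding, when mutation and selection both have order $n^{-\lambda}$, $\lambda\in[0,1)$. Bertacchi, Lember and Zucca found its limit when the type space is compact and the fitness is continuous with a unique maximum. We allow any Polish space, any mutation law and any bounded positive measurable fitness. When mutation is weak, a positive fraction of the population condenses near the maximal fitness. We prove that this condensate is a single family if and only if a Laplace transform of the mutation law belongs to the subexponential class ${\cal S}^*$, and that it is always a single family along a subsequence. We then give a necessary and sufficient condition for the population to have a limit, and identify every possible limit. With several fittest types, the whole limiting condensate sits on one of them, chosen at random. The limit may also fail to exist.
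\end{abstract}

\section{Introduction}

\paragraph{The model and setup.}
Let $\X$ be a Polish space of types and let $\P$ be the space of Borel probability measures on $\X$, with the weak topology. In the model of Lember and Watkins \cite{LW}, extended to general $\X$ by Bertacchi, Lember and Zucca \cite{BLZ}, a population of $n$ individuals evolves by alternating two steps. An offspring is drawn from the predictive law of an exchangeable breeding process $\xi$. Then one of the $n+1$ individuals is removed, by a rule that depends on a fitness function $w_n$. For the two rules considered in those papers, the chain is reversible with respect to
\begin{equation}\label{pn}
P_n(dx_1,\ldots,dx_n)=\frac1{Z_n}\prod_{j=1}^n w_n(x_j)\,P^n_\xi(dx_1,\ldots,dx_n),
\end{equation}
where $P_\xi^n$ is the law of $(\xi_1,\ldots,\xi_n)$; see \cite[Lemma 2.1]{BLZ}.

We take $\xi$ to be directed by the Dirichlet process prior $\pi_n=DP(m_n,\ba)$, where $\ba\in\P$ is the law of a mutant. As in \cite{BLZ}, the scaling is
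\begin{equation}\label{scaling}
m_n=c\,n^{1-\lambda},\qquad w_n(x)=\exp\Big[-\frac{\phi(x)}{n^\lambda}\Big],\qquad c>0,\quad \lambda\in[0,1).
\end{equation}
Our only assumption is that $\phi:\X\to\mathbb R$ is measurable and bounded below. Adding a constant to $\phi$, or changing it on an $\ba$-null set, does not affect $P_n$. So we normalize $\phi$ to be nonnegative with $\ba$-essential infimum $0$.

Let $(X_{1,n},\ldots,X_{n,n})\sim P_n$, let $G_n=n^{-1}\sum_j\delta_{X_{j,n}}$, and let $Q_n$ be the law of $G_n$. We ask whether $Q_n$ converges, and whether there is a \emph{limit process} $X_1,X_2,\ldots$, in the sense that $(X_{1,n},\ldots,X_{r,n})\Rightarrow(X_1,\ldots,X_r)$ for every $r$.

\paragraph{The phase transition results.}
Put $\psi(u)=1/(e^u-1)$ if $\lambda=0$, and $\psi(u)=1/u$ if $\lambda\in(0,1)$. Define
\begin{equation}\label{rho}
\begin{gathered}
M(s)=c\int_\X\psi(\phi+s)\,d\ba,\qquad s_*=\inf\{s\ge0: M(s)\le1\},\\
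\rho(dx)=c\,\psi(\phi(x)+s_*)\,\ba(dx),\qquad \kappa=1-\rho(\X).
\end{gathered}
\end{equation}
If $M(0)\ge1$, then $M(s_*)=1$ and $\kappa=0$. Otherwise $s_*=0$ and $\kappa=1-M(0)>0$. We call $\rho$ the \emph{bulk} and $\kappa$ the mass of the \emph{condensate}.

Theorems 5.2 and 5.4 of \cite{BLZ} assume that $\X$ is compact, $\ba$ has full support, and $\phi$ is continuous with a unique minimizer $x_o$. In our notation they state that $G_n$ converges to the deterministic measure $\rho+\kappa\delta_{x_o}$, so that the limit process is i.i.d. To describe the general situation we need
$$L(t)=\int_\X e^{-t\phi}\,d\ba,\qquad \ba_t(dx)=\frac{e^{-t\phi(x)}}{L(t)}\,\ba(dx),\qquad t\geq 0.$$
When $\kappa>0$ the function $L$ is integrable, and the relevant condition is
\begin{equation}\label{S}
\lim_{t\to\infty}\int_0^t\frac{L(u)L(t-u)}{L(t)}\,du=2\int_0^\infty L(u)\,du. \tag{S}
\end{equation}
It says that the distribution with tail $L$ belongs to Kl\"uppelberg's class ${\cal S}^*$ \cite{Klu}. It involves neither $c$ nor $\lambda$. Our results are as follows.

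\begin{description}
\item[The case $\kappa=0$:] We always have $Q_n\Rightarrow\delta_\rho$, and the limit process is i.i.d.\ with law $\rho$ (Theorem \ref{thm:bulk}).
\item[The case $\kappa>0$, families:] The largest family (a set of individuals descending from one mutation) contains $(\kappa+o(1))n$ individuals if and only if \eqref{S} holds. Along a suitable subsequence it always does (Theorem \ref{thm:giant}).
\item[The case $\kappa>0$, types:] The sequence $Q_n$ converges if and only if the law of the single individual $X_{1,n}$ converges, necessarily to a measure $\rho+\kappa\nu$ with $\nu\in\P$, and either $\nu$ is a point mass or \eqref{S} holds. The limit is then the law of the random measure
$$\rho+\kappa\,\delta_Y,\qquad Y\sim\nu.$$
The law of $X_{1,n}$ converges to $\rho+\kappa\nu$ whenever $\ba_t\Rightarrow\nu$ as $t\to\infty$ (Theorem \ref{thm:main}).
\end{description}

In particular, a limiting condensate is never shared between two types, even when the model is symmetric under their exchange. The limit process is i.i.d.\ only when $\nu$ is a point mass. If $\sup_t L(t)/L(2t)<\infty$, the criterion reduces to the convergence of $\ba_t$ (Corollary \ref{cor:doubling}).

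Two examples show that the general criterion cannot be simplified in the obvious ways. Both satisfy all the hypotheses of \cite{BLZ} except that there are two fittest types. In one, $\ba_t$ converges and $Q_n$ does not. In the other, $Q_n$ converges and $\ba_t$ does not. We do not classify the subsequential limits of $Q_n$ when it fails to converge.

\paragraph{The relation with previous work.}
The case of finite $\X$ is treated in \cite{LW}; there $\kappa=0$. The atom at $x_o$ was found in \cite{BLZ} by means of a large deviation principle. That method cannot choose between several fittest types, because the rate function then vanishes for every way of distributing the condensate among them. Condensation at the maximal fitness goes back to Kingman's deterministic house-of-cards model \cite{King}. For growing populations see \cite{DMM}, where the condensate need not contain a macroscopic family.

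For $\lambda=0$, the family sizes are the cycle lengths of a surrogate-spatial permutation of Bogachev and Zeindler \cite{BZ}, with cycle weights $cnL(k)$; related models appear in \cite{BU,EP}. Bogachev and Zeindler prove a law of large numbers for short cycles and the existence of a single giant cycle, by singularity analysis under analytic assumptions on the generating function of the weights. Theorem \ref{thm:bulk} is a version with types of their law of large numbers. For our weights, Theorem \ref{thm:giant} replaces the analytic assumptions by a necessary and sufficient condition. Sufficient conditions for a single big summand in a conditioned sum are well known \cite{AL,DDS}, and so are irregular examples in which it is absent \cite{Jan}. We know of no earlier exact criterion in this setting.

Several of our tools are borrowed. The conditioned Poisson representation is classical. Lemma \ref{lem:split} is a form of the balance between splitting and merging, which is used in \cite{CGG} to study condensing particle systems. Truncation followed by exponential tilting is standard for heavy tails \cite{DDS}. The subsequence in Theorem \ref{thm:giant} comes from a lower limit theorem of Foss and Korshunov \cite{FK}.

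\paragraph{Outline of the paper.}
Section \ref{sec:pre} introduces the families and the splitting identity. Section \ref{sec:limit} shows that the two notions of convergence agree. Section \ref{sec:dir} contains the main theorems and the examples. Two technical propositions are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We write $\langle f,q\rangle=\int f\,dq$ and
$$h=n^{-\lambda},\qquad \tau=\tau_n=nh,\qquad m=m_n=c\tau .$$
Note that $\tau_n\to\infty$, $\tau_{n+1}\le2\tau_n$ and $\log h=o(\tau)$. For a Borel set $A$ let $L_A(t)=\int_Ae^{-t\phi}d\ba$.

\subsection{The families}

The vector $(\xi_1,\ldots,\xi_n)$ is generated by a P\'olya urn, which also produces a partition of $\{1,\ldots,n\}$ into \emph{families}. A given partition with block sizes $k_1,\ldots,k_r$ has probability proportional to $m^r\prod_i(k_i-1)!$, and the blocks receive independent types with law $\ba$. We weight this joint law by $\prod_jw_n(\xi_j)$ as in \eqref{pn}, and denote the result by $\bP$.

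Let $K_1\ge K_2\ge\cdots$ be the family sizes, with ties broken at random, and let $Y_1,Y_2,\ldots$ be their types. Put
$$V_i=K_i/n,\qquad U_i=hK_i=\tau V_i ,$$
so that $G_n=\sum_iV_i\delta_{Y_i}$. Let $U_*$ be $h$ times the size of the family of individual $1$. Given the partition, the $Y_i$ are independent with laws $\ba_{U_i}$.

\begin{lemma}\label{lem:poisson}
Let $s\in\mathbb R$, and let $\Pi$ be a Poisson process on $\{1,\ldots,n\}\times\X$ with intensity $\frac mk e^{-kh(\phi(y)+s)}\ba(dy)$ at $(k,y)$. Let $S=\sum_{(k,y)\in\Pi}k$. Then the collection of the pairs $(K_i,Y_i)$ has the law of $\Pi$ conditioned on $S=n$.
\end{lemma}
\begin{proof}
List the families in uniformly random order. There are $n!/\prod_i k_i!$ ordered partitions with sizes $k_1,\ldots,k_r$. So the law of the list is proportional to
$$\frac1{r!}\prod_{i=1}^r\frac m{k_i}e^{-k_ih\phi(y_i)}\ba(dy_i)\quad\text{on}\quad \Big\{\sum_ik_i=n\Big\}.$$
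On this set the factor $\prod_ie^{-k_ihs}$ is constant.
\end{proof}

Let $p_j$ be the probability that $S=j$ when $s=0$. Exchangeability and the Mecke formula for Poisson processes give
\begin{equation}\label{tag}
\bP(U_*=kh,\ X_{1,n}\in A)=ch\,L_A(kh)\,\frac{p_{n-k}}{p_n},\qquad 1\le k\le n .
\end{equation}
We also use the standard recursion for $S=\sum_kkN_k$, where the $N_k$ are independent Poisson variables with means $b_k/k$:
\begin{equation}\label{rec}
j\,\Pr(S=j)=\sum_{k\geq 1} b_k\Pr(S=j-k).
\end{equation}

\subsection{The splitting identity}

For $a\ge0$ and Borel sets $A,B$ define
$$H_a^{A,B}(t)=\int_a^{t-a}\frac{L_A(u)L_B(t-u)}{L(t)}\,du\quad\text{if }t>2a,$$
and $H_a^{A,B}(t)=0$ otherwise. Let $H_a=H_a^{\X,\X}$. The next lemma expresses the probability of sampling from two different large families through the size of one sampled family. No estimate of the $p_j$ is needed.

\begin{lemma}\label{lem:split}
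For $a\ge1$ and $T\ge0$ let
$$D=\bE\sum_{i\ne j}V_iV_j\,\ident\{U_i>a,\ U_j>a,\ U_i+U_j>T,\ Y_i\in A,\ Y_j\in B\}.$$
Then
$$c\,\bE\big[H^{A,B}_{a+1}(U_*);\,U_*>T\big]\le D\le c\,\bE\big[H^{A,B}_{a-1}(U_*);\,U_*>T\big].$$
\end{lemma}
\begin{proof}
By the two-point Mecke formula and \eqref{tag}, the pairs with $K_i=k$ and $K_j=l$ contribute
$$(ch)^2L_A(kh)L_B(lh)\frac{p_{n-k-l}}{p_n}=ch\,\frac{L_A(kh)L_B(lh)}{L((k+l)h)}\,\bP\big(U_*=(k+l)h\big).$$
Hence $D=c\,\bE[\Sigma(U_*);U_*>T]$, where
$$\Sigma(t)=h\sum_{u\in h\mathbb N,\ a<u<t-a}\frac{L_A(u)L_B(t-u)}{L(t)} .$$
The summand is a mixture of exponentials in $u$, so it is convex. Since $h\le1$, the midpoint inequality gives $\Sigma\le H_{a-1}^{A,B}$ and the trapezoid inequality gives $\Sigma\ge H_{a+1}^{A,B}$.
\end{proof}

\subsection{The function $L$}

If $\ba(A)>0$, then $L_A$ is log-convex. So $\zeta_A=-L_A'/L_A$ is nonincreasing on $(0,\infty)$, and
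\begin{equation}\label{convex}
e^{\zeta_A(t)u}\le\frac{L_A(t-u)}{L_A(t)}\le e^{\zeta_A(t-u)u},\qquad 0\le u<t .
\end{equation}
Write $\zeta=\zeta_\X$. Since the essential infimum of $\phi$ is $0$, as $t\to\infty$ we have
\begin{equation}\label{subexp}
\log L(t)=o(t),\qquad \zeta(t)\downarrow0,\qquad \ba_t(\phi>\e)\to0\quad\text{for all }\e>0 .
\end{equation}
Let $\ell$ be the counting measure on $\{1,2,\ldots\}$ if $\lambda=0$, and the Lebesgue measure on $(0,\infty)$ otherwise. Then $M(s)=c\int e^{-st}L(t)\,\ell(dt)$. In particular, if $\kappa>0$, then $L$ is integrable and
\begin{equation}\label{sumL}
ch\sum_{k\ge1}L(kh)\le1-\kappa\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{lem:L}
Suppose $\kappa>0$, and let $g_t(u)=L(u)L(t-u)/L(t)$.
\begin{enumerate}[1)]
\item The function $g_t(u)$ is nonincreasing in $u\in[0,t/2]$, and nonincreasing in $t\geq u$. For $t'\ge t\ge4a>0$,
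\begin{equation}\label{growth}
H_a(t')\le\frac{2t'}{t}H_a(t).
\end{equation}
\item Condition \eqref{S} is equivalent to $\lim_{a\to\infty}\limsup_{t\to\infty}H_a(t)=0$, and also to $\lim_{a\to\infty}\sup_tH_a(t)=0$.
\item There is a sequence $T_j\to\infty$ such that $H_a(T_j)\to2\int_a^\infty L$ for every $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The function $g_t$ is convex and symmetric about $t/2$. Monotonicity in $t$ follows from the log-convexity of $L$. Hence
$$H_a(t')=2\int_a^{t'/2}g_{t'}\le2\,\frac{t'/2-a}{t/2-a}\int_a^{t/2}g_{t'}\le\frac{2t'}tH_a(t).$$

2) For $t>2a$ we have
\begin{equation}\label{decomp}
\int_0^tg_t=2\int_0^ag_t+H_a(t),
\end{equation}
and $\int_0^ag_t\to\int_0^aL$ by \eqref{convex} and \eqref{subexp}. This gives the first equivalence. The second follows because $H_a(t)$ is nonincreasing in $a$ and vanishes for $t\le2a$.

3) By \cite[Lemma 4]{FK}, if $\bar F$ is the tail of a distribution on $[0,\infty)$ with finite mean and no finite exponential moment, then
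$$\liminf_{t\to\infty}\int_0^t\frac{\bar F(u)\bar F(t-u)}{\bar F(t)}\,du=2\int_0^\infty\bar F .$$
By \eqref{subexp} this applies to $\bar F=L$. Take $T_j$ attaining the lower limit and use \eqref{decomp}.
\end{proof}

\begin{remark}\label{rem:R}\rm
Suppose $\kappa>0$ and let $R(t)=L(t)^2/L(2t)$. Part 1) gives $g_t(u)\le R(u)$ for $u\le t/2$, and $H_a(2t)\ge2(t-a)R(t)$. Therefore
$$\int_0^\infty R<\infty\quad\Longrightarrow\quad\eqref{S}\quad\Longrightarrow\quad tR(t)\to0 .$$
Thus \eqref{S} holds if $\sup_tL(t)/L(2t)<\infty$. It also holds if $\log L(t)\sim-Ct^\gamma$ with $C>0$ and $\gamma\in(0,1)$.
\end{remark}

\section{Limit process and limit measure}\label{sec:limit}

The following fact about exchangeable vectors is classical (see \cite[Section 7]{Ald}). We recall its proof to make clear that compactness plays no role.

\begin{lemma}\label{lem:exch}
Let $\Gamma$ be a random element of $\P$ with law $Q$. The following are equivalent:
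\begin{enumerate}[(i)]
\item $Q_n\Rightarrow Q$;
\item $\langle f,G_n\rangle\Rightarrow\langle f,\Gamma\rangle$ for every $f\in C_b(\X)$;
\item for every $r$, the law of $(X_{1,n},\ldots,X_{r,n})$ converges to $\int q^r\,Q(dq)$.
\end{enumerate}
The equivalence of (i) and (ii) holds for any sequence of random elements of $\P$.
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Under (ii) the mean measures converge, so they are tight, and then $(Q_n)$ is tight by Markov's inequality. The laws of the variables $\langle f,\Gamma\rangle$ determine $Q$, so (i) follows.

The laws of $r$ individuals sampled with and without replacement differ by at most $r^2/n$ in total variation. Since $q\mapsto q^r$ is continuous, (i) implies (iii). The same bound shows that (iii) implies convergence of all moments in (ii).
\end{proof}

Any limit process is exchangeable. So, by de Finetti's theorem, it exists if and only if $Q_n$ converges.

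\begin{remark}\rm
The lemma uses only the exchangeability of $P_n$. It therefore also removes the compactness assumption from Theorems 3.2, 4.1 and 4.2 of \cite{BLZ}, which deal with general priors.
\end{remark}

\section{Dirichlet process priors}\label{sec:dir}

\subsection{The bulk and the case $\kappa=0$}

For $a\ge1$ we split the population into small and large families:
$$G_n^a=\sum_{i:\,U_i\le a}V_i\delta_{Y_i},\qquad \Xi_n^a=G_n-G_n^a,\qquad W_n^a=\Xi_n^a(\X).$$
Define
$$\rho_a(A)=c\int_{(0,a]}e^{-s_*t}L_A(t)\,\ell(dt),\qquad \e_a=(\rho-\rho_a)(\X).$$
Then $\rho_a\uparrow\rho$, $\e_a>0$ and $\e_a\downarrow0$ as $a\to\infty$.

\begin{theorem}\label{thm:bulk}
Let $f$ be bounded and measurable. For every $a\ge1$, in probability,
\begin{equation}\label{lln}
\langle f,G_n^a\rangle\to\langle f,\rho_a\rangle,\qquad W_n^a\to\kappa+\e_a .
\end{equation}
Moreover:
\begin{enumerate}[1)]
\item If $\kappa=0$, then $\langle f,G_n\rangle\to\langle f,\rho\rangle$ in probability. Hence $Q_n\Rightarrow\delta_\rho$, and the limit process is i.i.d.\ with law $\rho$.
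\item If $\kappa>0$, then $\langle f,G_n\rangle\to\langle f,\rho\rangle$ in probability whenever $f$ vanishes on $\{\phi\le\e\}$ for some $\e>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $0\le f\le1$. Take $s>s_*$, so that $M(s)<1$. Let $\Pr$ be the law of the Poisson process in Lemma \ref{lem:poisson} with this $s$. The mean of $S/n$ is $ch\sum_{k\le n}L(kh)e^{-skh}$, which tends to $M(s)$. Its variance is at most $mn^{-2}\sum_kke^{-skh}=O(1/\tau)$. So, with $d=2(1-M(s))$, the event $\{(1-d)n\le S<n\}$ has probability tending to $1$. By \eqref{rec} and \eqref{subexp},
\begin{equation}\label{lower}
\Pr(S=n)\ge ch\,L(\tau)e^{-sd\tau}\Pr\big((1-d)n\le S<n\big)=e^{-(sd+o(1))\tau}.
\end{equation}
Note that $sd\to0$ as $s\downarrow s_*$, because either $s_*=0$ or $M(s_*)=1$.

Let $Z=n^{-1}\sum kf(y)$, where the sum is over the points $(k,y)\in\Pi$ with $kh\le a$. Each term of $Z$ is at most $a/\tau$, and its mean $\mu_n$ is at most $ca$. Bernstein's inequality for Poisson sums gives, for $\e>0$,
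\begin{equation}\label{bern}
\Pr(|Z-\mu_n|>\e)\le2\exp\Big[-\frac{\e^2\tau}{2a(ca+\e)}\Big].
\end{equation}
Also $\mu_n\to c\int_{(0,a]}e^{-st}\langle fe^{-t\phi},\ba\rangle\,\ell(dt)$. Choose $s$ so close to $s_*$ that this limit is within $\e$ of $\langle f,\rho_a\rangle$ and $sd<\e^2/(2a(ca+\e))$. Dividing \eqref{bern} by \eqref{lower} shows that $\bP(|\langle f,G_n^a\rangle-\langle f,\rho_a\rangle|>3\e)\to0$. This proves \eqref{lln}.

For 1), use $\langle f,\Xi_n^a\rangle\le W_n^a\to\e_a$, let $a\to\infty$, and apply Lemma \ref{lem:exch}. For 2), use $\bE\langle f,\Xi_n^a\rangle\le\sup_{t>a}\ba_t(\phi>\e)$ and \eqref{subexp}.
\end{proof}

\subsection{The case $\kappa>0$: the families in the condensate}

By \eqref{lln}, the large families have total mass close to $\kappa$. This mass could belong to one family, to several macroscopic families, or to many families of intermediate size.

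\begin{theorem}\label{thm:giant}
Suppose $\kappa>0$.
\begin{enumerate}[1)]
\item $V_1\to\kappa$ in probability if and only if \eqref{S} holds.
\item There is always a subsequence along which $V_1\to\kappa$ in probability.
\end{enumerate}
Along any subsequence on which $V_1\to\kappa$ in probability, we have $V_2\to0$ and
\begin{equation}\label{approx}
\langle f,G_n\rangle-\langle f,\rho\rangle-\kappa f(Y_1)\to0
\end{equation}
in probability, for every bounded measurable $f$.
\end{theorem}

Part 2) uses the following estimate, proved in the Appendix. It needs information on $H_a$ at a single point only.

\begin{proposition}\label{prop:large}
Suppose $\kappa>0$ and let $\eta=\kappa/(12c)$. There is a constant $C_*$ with the following property. For every $a\ge1$ there is $T_0(a)$ such that, if $T\ge T_0(a)$ and $H_a(T)\le\eta$, then
$$\bP(U_1\le T)\le C_*\,T/\tau_n\qquad\text{for all }n.$$
\end{proposition}

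\begin{proof}[Proof of Theorem \ref{thm:giant}]
Write $W=W_n^a$. Since $V_1\le\max(W,a/\tau)$ for every $a$, \eqref{lln} gives $\bE(V_1-\kappa)^+\to0$. So, along any subsequence, $V_1\to\kappa$ in probability as soon as $\liminf\bE V_1\ge\kappa$.

\emph{Sufficiency of \eqref{S}.} Lemma \ref{lem:split} with $A=B=\X$ and $T=0$ gives
$$\bE[W(W-V_1)]\le\bE\Big[W^2-\sum_{i:\,U_i>a}V_i^2\Big]\le c\sup_tH_{a-1}(t).$$
By \eqref{lln}, $\liminf_n\bE V_1\ge\kappa-(c/\kappa)\sup_tH_{a-1}(t)$. Let $a\to\infty$ and use Lemma \ref{lem:L}.

\emph{Necessity of \eqref{S}.} Suppose $V_1\to\kappa$. By Lemma \ref{lem:split},
$$c\,\bE H_{a+1}(U_*)\le\bE\big[W^2-V_1^2\ident\{U_1>a\}\big]\to(\kappa+\e_a)^2-\kappa^2\le2\e_a .$$
Moreover $\bP(U_*\ge\kappa\tau/2)\ge\bE[V_1;V_1\ge\kappa/2]\to\kappa$. So for every large $n$ there is $t\in[\kappa\tau/2,\tau]$ with $H_{a+1}(t)\le3\e_a/(c\kappa)$. By \eqref{growth}, $H_{a+1}\le24\e_a/(c\kappa^2)$ on $[\tau_n,2\tau_n]$. These intervals cover a half-line, and $\e_a\to0$. Hence \eqref{S} holds by Lemma \ref{lem:L}.

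\emph{The subsequence.} Take $T_j$ from Lemma \ref{lem:L} and fix $N\ge2$. For large $j$ choose $n=n_j$ with $NT_j\le\tau\le2NT_j$. Let $a\geq 2$ satisfy $2\int_a^\infty L<\eta$. For large $j$, Proposition \ref{prop:large} gives $\bP(U_1\le T_j)\le C_*/N$. On $\{U_1>T_j\}$ we have $V_1\ge1/(2N)$. Hence, by Lemma \ref{lem:split} with $T=T_j$ and by \eqref{growth},
\begin{align*}
\bE[W-V_1;\,U_1>T_j]&\le2N\,\bE[V_1(W-V_1);\,U_1>T_j]\\
&\le2Nc\sup_{T_j<t\le2NT_j}H_{a-1}(t)\le8cN^2H_{a-1}(T_j).
\end{align*}
Therefore
$$\limsup_n\bE V_1\ge\kappa-\frac{C_*}N-16cN^2\int_{a-1}^\infty L .$$
Let $a\to\infty$ and then $N\to\infty$. This proves 2).

Finally, suppose $V_1\to\kappa$ along a subsequence. Then $W-V_1\to\e_a$. On $\{U_1>a\}$ we have $V_2\le\max(W-V_1,a/\tau)$ and $|\langle f,\Xi_n^a\rangle-V_1f(Y_1)|\le\|f\|_\infty(W-V_1)$. The last two claims follow from \eqref{lln} on letting $a\to\infty$.
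\end{proof}

\subsection{The case $\kappa>0$: the limit of the population}

For $\nu\in\P$, let $Q^\nu$ be the law of $\rho+\kappa\delta_Y$, where $Y\sim\nu$.

\begin{theorem}\label{thm:main}
Suppose $\kappa>0$. Then $Q_n$ converges if and only if both of the following hold:
\begin{enumerate}[(a)]
\item the law of $X_{1,n}$ converges weakly, in which case its limit is $\rho+\kappa\nu$ for some $\nu\in\P$;
\item $\nu$ is a point mass, or \eqref{S} holds.
\end{enumerate}
In that case $Q_n\Rightarrow Q^\nu$, and the limit process is conditionally i.i.d.\ with law $\rho+\kappa\delta_Y$ given $Y\sim\nu$.

If $\ba_t\Rightarrow\nu$ as $t\to\infty$, then (a) holds with this $\nu$.
\end{theorem}

The necessity of (b) is the content of the next proposition, which is also proved in the Appendix.

\begin{proposition}\label{prop:nec}
Suppose $\kappa>0$. If $Q_n\Rightarrow Q^\nu$ and $\nu$ is not a point mass, then \eqref{S} holds.
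\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The law of $X_{1,n}$ is $\bE G_n$. By \eqref{lln}, any weak limit of it dominates every $\rho_a$, and hence $\rho$. So it has the form $\rho+\kappa\nu$. For $f\in C_b(\X)$,
$$\bE f(X_{1,n})=\bE\langle f,G_n^a\rangle+\bE\big[\langle f,\ba_{U_*}\rangle;\,U_*>a\big],$$
and $\bP(U_*>a)=\bE W_n^a\to\kappa+\e_a$. Letting $n\to\infty$ and then $a\to\infty$ proves the last assertion.

Assume (a), and suppose that $V_1\to\kappa$ along some subsequence. Taking expectations in \eqref{approx} gives $Y_1\Rightarrow\nu$ along it. Then \eqref{approx} and Lemma \ref{lem:exch} give
\begin{equation}\label{sub}
Q_n\Rightarrow Q^\nu\quad\text{along that subsequence.}
\end{equation}
Under \eqref{S} this applies to the whole sequence.

Next assume (a) with $\nu=\delta_x$. Let $f\in C_b(\X)$ and $\tilde f=|f-f(x)|$. By (a) and \eqref{lln},
$$\bE\langle\tilde f,\Xi_n^a\rangle\to\langle\tilde f,\rho-\rho_a\rangle\le2\|f\|_\infty\,\e_a .$$
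Together with \eqref{lln}, this yields $\langle f,G_n\rangle\to\langle f,\rho\rangle+\kappa f(x)$ in probability. So again $Q_n\Rightarrow Q^\nu$.

Conversely, suppose that $Q_n$ converges. Then (a) holds by Lemma \ref{lem:exch}. By part 2) of Theorem \ref{thm:giant} and \eqref{sub}, the limit is $Q^\nu$. Proposition \ref{prop:nec} now gives (b).
\end{proof}

Under the hypotheses of \cite{BLZ}, the sets $\{\phi\le\e\}$ shrink to $x_o$, so $\ba_t\Rightarrow\delta_{x_o}$ by \eqref{subexp}. Thus Theorems \ref{thm:bulk} and \ref{thm:main} contain the limits found there. The same conclusion holds on any Polish space, and without continuity of $\phi$, whenever $\ba_t$ tends to a point mass.

\begin{corollary}\label{cor:doubling}
Suppose that $\kappa>0$ and $\sup_tL(t)/L(2t)<\infty$. Then $Q_n$ converges if and only if $\ba_t$ converges weakly to some $\nu\in\P$ as $t\to\infty$. In that case $Q_n\Rightarrow Q^\nu$.
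\end{corollary}
\begin{proof}
Condition \eqref{S} holds by Remark \ref{rem:R}, so only the necessity needs proof. By \eqref{convex}, $t\zeta(t)\le2\log(L(t/2)/L(t))\le C$. For $t<t'$ we have $\ba_{t'}\le(L(t)/L(t'))\,\ba_t$, and therefore
$$\sup_A|\ba_{t'}(A)-\ba_t(A)|\le e^{C(t'-t)/t}-1 .$$
Since $U_1/\tau\to\kappa$, the law $\bE\,\ba_{U_1}$ of $Y_1$ is within $o(1)$ of $\ba_{\kappa\tau}$ in total variation. If $Q_n\Rightarrow Q^\nu$, then $Y_1\Rightarrow\nu$, so $\ba_{\kappa\tau_n}\Rightarrow\nu$. Since $\tau_{n+1}/\tau_n\to1$, the same bound gives $\ba_t\Rightarrow\nu$.
\end{proof}

Since $L(t)=\int_0^\infty e^{-v}\ba(\phi\le v/t)\,dv$, the hypothesis on $L$ holds whenever $\ba(\phi\le2s)\le C\ba(\phi\le s)$ for all $s>0$.

The theorems of \cite{BLZ} also describe the tilted prior $\bp(dq)=Z_n^{-1}\langle w_n,q\rangle^n\pi_n(dq)$. That part extends as well.

\begin{corollary}
Let $\kappa\geq 0$ and suppose $Q_n\Rightarrow Q$. If $\lambda\in(0,1)$, then $\bp\Rightarrow Q$. If $\lambda=0$, then $\bp$ converges to the image of $Q$ under $q\mapsto(c\ba+q)/(1+c)$.
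\end{corollary}
\begin{proof}
Consider the joint law $Z_n^{-1}\pi_n(dq)\prod_jw_n(x_j)q(dx_j)$. Its marginals are $\bp$ and $P_n$. Given the population, $q$ has the usual posterior law, which is a Dirichlet process with base measure $m\ba+nG_n$. So $\langle f,q\rangle$ has conditional mean $\langle f,m\ba+nG_n\rangle/(m+n)$ and conditional variance at most $\|f\|_\infty^2/n$. Now use $m/n=ch$ and Lemma \ref{lem:exch}.
\end{proof}

\paragraph{Example (several fitness peaks).}
Let $\X=\mathbb R^d$ with $d\ge3$, and let $\ba$ have a continuous positive density $\alpha$. Let $\phi\geq 0$ be $C^2$ and vanish exactly at $z_1,\ldots,z_r$, with positive definite Hessians there. Assume that $\phi$ is bounded away from $0$ outside every neighborhood of these points. Laplace's method gives $L(t)\sim Ct^{-d/2}$ and $\ba_t\Rightarrow\sum_i\nu_i\delta_{z_i}$, where
$$\nu_i\propto\alpha(z_i)\,\big(\det\nabla^2\phi(z_i)\big)^{-1/2}.$$
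For small $c$ we have $\kappa>0$. The limit population is then $\rho+\kappa\delta_{z_i}$ with probability $\nu_i$.

\paragraph{Example ($\ba_t$ converges, $Q_n$ does not).}
Let $s_1=1$ and $s_{j+1}=s_je^{-1/s_j}$. Take the compact space $\X=\{0,s_1,s_2,\ldots\}\times\{0,1\}$ and $\phi(s,i)=s$. Give each point $(s_j,i)$ the mass $s_j^2/(2Z)$, where $Z=\sum_js_j^2\in[1,2]$. Then $M(0)\le c\sum_js_j<2c$, so $\kappa>0$ for $c\le1/2$. By symmetry, $\ba_t\Rightarrow\frac12(\delta_{(0,0)}+\delta_{(0,1)})$.

Let $t_j=s_j^{-2}$. Then $ZL(t_j)\ge s_js_{j+1}$. In $ZL(2t_j)=\sum_is_i^2e^{-2s_it_j}$, the term $i=j$ equals $s_{j+1}^2$. The terms $i>j$ sum to at most $2s_{j+1}^2$. The terms $i<j$ sum to at most $2e^{-4/s_j}\le2s_{j+1}^2$. Hence $t_jR(t_j)\ge1/10$, and \eqref{S} fails by Remark \ref{rem:R}. By Theorem \ref{thm:main}, $Q_n$ does not converge and there is no limit process, for any $\lambda\in[0,1)$.

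\paragraph{Example ($Q_n$ converges, $\ba_t$ does not).}
Now let $d_j=2^{-j}$, $s_1=1$, $t_j=(d_js_j)^{-2}$ and $s_{j+1}=s_je^{-s_jt_j}$. Let $\X\subset\mathbb R^2$ be the closure of the set of points
$$x_j=(s_j,0),\qquad x_j'=(s_j-d_js_j^2,1),$$
and let $\phi$ be the first coordinate. Give $x_j$ the mass $s_j^2/Z$ and $x_j'$ the mass $d_js_j^2/Z$, where $Z\le2$ normalizes. Take $c\le1/2$ so small that $\kappa>0$.

Under $\ba_{t_j}$, the mass of $x_j'$ is $d_je^{1/d_j}$ times that of $x_j$, while all the remaining points together have at most $6$ times the mass of $x_j$. Hence $\ba_{t_j}\Rightarrow\delta_{(0,1)}$.

We claim that $\bP(X_{1,n}=x_j')\le8d_j$ for all $n$, once $j$ is large. Put $\theta=m\ba(\{x_j\})\le n$, so that $hd_js_j^2=d_jZ\theta/(cn)$. If $\theta\le2$, then \eqref{tag} gives
$$\bP(X_{1,n}=x_j')\le d_je^{2d_jZ/c}\,\bP(X_{1,n}=x_j),$$
which proves the claim. Suppose $\theta>2$. The points of type $x_j$ contribute to $S$ an independent summand, whose probabilities at $i\le n$ are proportional to $e^{-ihs_j}\theta(\theta+1)\cdots(\theta+i-1)/i!$. It follows by convolution that
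$$p_i\ge e^{-hs_j}\Big(1+\frac{\theta-1}n\Big)p_{i-1}\ge e^{-hs_j+\theta/(4n)}p_{i-1},\qquad 1\le i\le n.$$
For large $j$, \eqref{tag} then gives $\bP(X_{1,n}=x_j')\le(d_j\theta/n)\sum_{k\ge1}e^{-k\theta/(8n)}\le8d_j$.

Since $\sum_jd_j<\infty$, the claim and Theorem \ref{thm:bulk} show that $G_n\to\rho+\kappa\delta_{(0,0)}$ in probability. The measures $\ba_t$ cannot converge, since their limit would be $\delta_{(0,1)}$, contrary to Theorem \ref{thm:main}.

\section{Appendix}

Throughout the Appendix, $\kappa>0$.

\subsection{Proof of Proposition \ref{prop:large}}

Let $T\ge4a$ and $H_a(T)\le\eta$. Below, ``$T$ large'' means larger than a threshold that depends on $a$ but not on $n$. The constants do not depend on $a$, $T$ or $n$. We compare the configurations with no family above level $T$ to those with exactly one, after a suitable tilt.

\paragraph{Choice of the tilt.}
Let $F_0(u)=L(u)e^{\zeta(T)u}$. This function is log-convex and $F_0'(T)=0$. So it is nonincreasing on $[0,T]$ and has its minimum at $T$. By \eqref{convex}, $F_0\le g_T$ on $[0,T/2]$. Hence
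\begin{equation}\label{F0}
\int_a^{T/2}F_0\le\frac\eta2,\qquad F_0(T)\le\frac{2\eta}T .
\end{equation}
Define $\gamma\ge0$ by $F_0(T)=2\eta e^{-\gamma}/T$, and put
$$\sigma=\zeta(T)+\frac\gamma{2T},\qquad F(u)=L(u)e^{\sigma u}=F_0(u)e^{\gamma u/(2T)} .$$
Since $F_0(T)\ge L(T)$, \eqref{subexp} shows that $\sigma\to0$ as $T\to\infty$. We claim that
\begin{align}
F(u)&\ge2\eta/T &&\text{for }u\ge2T,\label{Flow}\\
F(u)&\le F_0(u/2)+2\eta/T&&\text{for }0<u\le T.\label{Fup}
\end{align}
The first bound follows from $F_0(u)\ge F_0(T)$. For the second, let $x=u/(2T)$. The point $(1-x)u/2+xT$ is at most $u$. By monotonicity and log-convexity, $F_0(u)\le F_0(u/2)^{1-x}F_0(T)^x$. Multiplying by $e^{\gamma x}$ gives $F(u)\le F_0(u/2)^{1-x}(2\eta/T)^x$, which implies \eqref{Fup}.

\paragraph{The truncated sum.}
Let $b_k=mF(kh)\ident\{kh\le T\}$. We use \eqref{sumL} for the terms with $kh\le2a+1$, and \eqref{F0} and \eqref{Fup} for the others. For $T$ large this gives
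\begin{equation}\label{bsum}
\frac1n\sum_kb_k\le e^{\sigma(2a+1)}(1-\kappa)+c\int_{2a}^TF_0(u/2)\,du+2c\eta\le1-\frac\kappa2 ,
\end{equation}
because $3c\eta=\kappa/4$. For $u\le T$ we also have
$$uF(u)\le2\int_0^{T/2}F_0+2\eta\le2e^{\zeta(T)a}\int_0^\infty L+3\eta .$$
Hence, for $T$ large, $kb_k\le C_0n$ for all $k$, where $C_0=c(4\int_0^\infty L+3\eta)$.

Let $\tilde S=\sum_kkN_k$, where the $N_k$ are independent Poisson variables with means $b_k/k$. Put
$$v_j=\Pr(\tilde S=j),\quad \bar v(x)=\sup_{j\ge x}v_j,\quad x_0=\Big(1-\frac\kappa4\Big)n,\quad r=\frac{1-\kappa/2}{1-\kappa/4}<1 .$$
By \eqref{bsum} and Markov's inequality,
\begin{equation}\label{markov}
\Pr(\tilde S\le x_0)\ge1-r .
\end{equation}
Let $x\ge x_0$ and $y>0$. In \eqref{rec}, bound the terms with $k\le y$ using \eqref{bsum}. Bound the other terms using $b_k\le C_0n/y$ and $\sum_jv_j=1$. This gives
$$\bar v(x)\le r\,\bar v(x-y)+2C_0/y .$$
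Iterate this inequality from $x=n$ with the steps $y_i=\kappa n/(4i(i+1))$, $i\geq 1$, whose sum is $n-x_0$. We obtain
\begin{equation}\label{local}
v_n\le\frac{C_1}n,\qquad C_1=\frac{8C_0}\kappa\sum_{i\ge1}i(i+1)r^{i-1}.
\end{equation}

\paragraph{Conclusion.}
By taking $C_*\ge8/\kappa$, we may assume that $\kappa\tau/4\ge2T$. Apply Lemma \ref{lem:poisson} with $s=-\sigma$. The points with $kh\le T$ have total size distributed as $\tilde S$, and they are independent of the other points. Let $\Lambda$ be the expected number of the other points.

The event that $S=n$ and no point has $kh>T$ has probability $e^{-\Lambda}v_n$. The event that $S=n$ and exactly one point has $kh>T$ has probability at least
$$e^{-\Lambda}\sum_{\kappa n/4\le k\le n}\frac mkF(kh)\,v_{n-k}\ge e^{-\Lambda}\,ch\,\frac{2\eta}T\,(1-r),$$
by \eqref{Flow} and \eqref{markov}. Taking the ratio and using \eqref{local},
$$\bP(U_1\le T)\le\frac{C_1}{2c\eta(1-r)}\cdot\frac T\tau .$$
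This proves the proposition.\ \rule{0.5em}{0.5em}

\subsection{Proof of Proposition \ref{prop:nec}}

The proof is an induction on scales. If $H$ is small at one scale, then a macroscopic family exists at the next scale. This family can lie in either of two disjoint sets, but the two sets cannot both carry a share of the condensate. This forces $H$ to be small at the next scale too.

\paragraph{Two competing sets.}
Since $\nu$ is not a point mass, there is a ball $A$ with $(\rho+\nu)(\partial A)=0$ and $0<\nu(A)<1$. Let $B=\X\setminus A$ and $p=\min(\nu(A),\nu(B))$. With $C_*$ and $\eta$ as in Proposition \ref{prop:large}, put
$$N=\max(2,4C_*/p),\qquad\beta=\frac p{8N},\qquad C_2=\frac{96N}{c\beta^3}.$$
Let $b=a+1$, where $a$ is any number so large that
$$\e_a<\frac1{2N},\qquad C_2\e_a\le\eta,\qquad 2\int_b^\infty L<\eta .$$

By $Q_n\Rightarrow Q^\nu$ and \eqref{lln}, the pair $(\Xi_n^a(A),\Xi_n^a(B))$ converges in law to
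$$\big(\kappa\ident_A(Y)+(\rho-\rho_a)(A),\ \kappa\ident_B(Y)+(\rho-\rho_a)(B)\big),\qquad Y\sim\nu .$$
The product of these two coordinates is at most $\kappa\e_a+\e_a^2\le\e_a$. Since $A$ and $B$ are disjoint, Lemma \ref{lem:split} gives, for large $n$,
\begin{equation}\label{mixed}
c\,\bE H_b^{A,B}(U_*)\le\bE\big[\Xi_n^a(A)\,\Xi_n^a(B)\big]\le2\e_a .
\end{equation}
The same convergence gives, for large $n$,
\begin{equation}\label{phase}
\bP\Big(\Xi_n^a(A)<\frac1{2N}\Big)\ge\frac{3p}4 .
\end{equation}
Both bounds also hold with $A$ and $B$ exchanged.

\paragraph{The induction step.}
We show that, for all large $T$,
\begin{equation}\label{step}
H_b(T)\le\eta\quad\Longrightarrow\quad H_b(6NT)\le C_2\e_a .
\end{equation}
Let $T\ge4b$ be large with $H_b(T)\le\eta$, and choose $n$ with $NT\le\tau\le2NT$. By Proposition \ref{prop:large}, $\bP(U_1>T)\ge1-p/4$. On this event $V_1>1/(2N)$. So \eqref{phase} shows that, with probability at least $p/2$, we have both $U_1>T$ and $Y_1\in B$. Therefore
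$$\bE\big[\ba_{U_*}(B);\,U_*>T\big]=\bP(U_*>T,\ X_{1,n}\in B)\ge\frac p{4N}=2\beta .$$
It follows that $\bP(U_*>T,\ \ba_{U_*}(B)\ge\beta)\ge\beta$. By \eqref{mixed}, there is $t\in(T,2NT]$ such that
\begin{equation}\label{goodt}
L_B(t)\ge\beta L(t),\qquad H_b^{A,B}(t)\le\frac{2\e_a}{c\beta}.
\end{equation}

The first inequality lets us compare $\zeta$ with $\zeta_B$. Indeed, by \eqref{convex},
$$t\,\zeta(2t)\le\log\frac{L(t)}{L(2t)}\le\log\frac{L_B(t)}{\beta L_B(2t)}\le t\,\zeta_B(t)+\log\frac1\beta .$$
Let $T'=6NT$ and $u\le T/2$. Then $u<t$ and $T'-u\ge2t$. Using \eqref{convex} twice more,
$$\frac{L(T'-u)}{L(T')}\le e^{\zeta(2t)u}\le\frac{e^{\zeta_B(t)u}}\beta\le\frac{L_B(t-u)}{\beta L_B(t)}\le\frac{L_B(t-u)}{\beta^2L(t)} .$$
Since $T/2\le t-b$, \eqref{goodt} gives
$$\int_b^{T/2}L_A(u)\frac{L(T'-u)}{L(T')}\,du\le\frac{2\e_a}{c\beta^3}.$$
Exchanging $A$ and $B$ gives the same bound with $L_B(u)$ in place of $L_A(u)$. We add the two bounds and use that $g_{T'}$ is nonincreasing on $[0,T'/2]$:
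$$H_b(T')\le2\,\frac{T'/2-b}{T/2-b}\int_b^{T/2}g_{T'}\le24N\cdot\frac{4\e_a}{c\beta^3}=C_2\e_a .$$
This is \eqref{step}.

\paragraph{Conclusion.}
By part 3) of Lemma \ref{lem:L}, there are arbitrarily large $T$ with $H_b(T)\le\eta$. Start from such a $T$. Since $C_2\e_a\le\eta$, we can iterate \eqref{step}, and we obtain $H_b((6N)^iT)\le C_2\e_a$ for all $i\ge1$. By \eqref{growth},
$$\limsup_{t\to\infty}H_{a+1}(t)\le12NC_2\,\e_a .$$
The constants $N$ and $C_2$ do not depend on $a$. Letting $a\to\infty$ and using part 2) of Lemma \ref{lem:L}, we obtain \eqref{S}.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}
\bibitem{Ald} D.~J. Aldous, Exchangeability and related topics, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Math. 1117, Springer, 1985, 1--198.
\bibitem{AL} I. Armend\'ariz and M. Loulakis, Thermodynamic limit for the invariant measures in supercritical zero range processes, \emph{Probab. Theory Related Fields} 145 (2009), 175--188.
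\bibitem{BLZ} D. Bertacchi, J. Lember and F. Zucca, An evolution model with uncountably many alleles, arXiv:2205.00330 (2022).
\bibitem{BU} V. Betz and D. Ueltschi, Spatial random permutations and Poisson--Dirichlet law of cycle lengths, \emph{Electron. J. Probab.} 16 (2011), 1173--1192.
\bibitem{BZ} L.~V. Bogachev and D. Zeindler, Asymptotic statistics of cycles in surrogate-spatial permutations, \emph{Comm. Math. Phys.} 334 (2015), 39--116.
\bibitem{CGG} P. Chleboun, S. Gabriel and S. Grosskinsky, Poisson--Dirichlet asymptotics in condensing particle systems, arXiv:2106.09625 (2021).
\bibitem{DDS} D. Denisov, A.~B. Dieker and V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, \emph{Ann. Probab.} 36 (2008), 1946--1991.
\bibitem{DMM} S. Dereich, C. Mailler and P. M\"orters, Non-extensive condensation in reinforced branching processes, \emph{Ann. Appl. Probab.} 27 (2017), 2539--2568.
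\bibitem{EP} D. Elboim and R. Peled, Limit distributions for Euclidean random permutations, \emph{Comm. Math. Phys.} 369 (2019), 457--522.
\bibitem{FK} S. Foss and D. Korshunov, Lower limits and equivalences for convolution tails, \emph{Ann. Probab.} 35 (2007), 366--383.
\bibitem{Jan} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012), 103--252.
\bibitem{King} J.~F.~C. Kingman, A simple model for the balance between selection and mutation, \emph{J. Appl. Probab.} 15 (1978), 1--12.
\bibitem{Klu} C. Kl\"uppelberg, Subexponential distributions and integrated tails, \emph{J. Appl. Probab.} 25 (1988), 132--141.
\bibitem{LW} J. Lember and C. Watkins, An evolutionary model that satisfies detailed balance, arXiv:1902.10834 (2019).
\end{thebibliography}

\end{document}
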